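\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[colorlinks]{hyperref}

\def\Rset{\mathbb{R}}
\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\rmd{\mathrm{d}}
\def\Id{\mathrm{Id}}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\cU{\mathcal U}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cZ{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{Heavy tailed queues in generalized Jackson networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider open generalized Jackson networks in which some stations have regularly varying
  service times. The tail of the time needed to empty such a network is known, but the tail of the
  stationary queue at a given station has been found only in special cases. We determine its index
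  for every station, every routing matrix and all stable loads. Following the conditional extreme
  value approach, we condition on long services at a set of stations and give each queue its own
  scaling function. The tail index is the smallest ratio of the cost of such a set to the
  corresponding conditional scaling exponent. We obtain the tail up to constant factors outside one
  boundary case, and an exact equivalent for almost all service rates. For two stations in series
  with equal rates, the golden ratio is the threshold for a finite mean at the second station.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $(Q_1,\dots,Q_d)$ be the stationary vector of queue lengths in an open generalized Jackson
network, that is, a network of $d$ single server stations with renewal input, i.i.d.\ service times
and Markov routing. Assume that at some stations $j$ the service time distribution $F_j$ has a
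regularly varying tail $\bar F_j$, with tail index $\alpha_j>1$. If $d=1$, then $\pr(Q_1>x)$ is of
order $x\bar F_1(x)$ and a long queue is caused by one long service; see \cite{AKS}. For any $d$,
Baccelli, Foss and Lelarge \cite{BFL} found an exact equivalent for the tail of the time needed to
empty the network once arrivals are stopped. Again one long service is responsible, at a station
where the tail is heaviest.

That result measures the congestion of the whole network, but does not tell where the customers
wait. A station may be shielded from its heavy tailed neighbors, so that
\begin{align}
  \label{eq:degenerate}
  \lim_{x\to\infty} \frac{\pr(Q_i>x)}{\pr(Q_1+\dots+Q_d>x)} = 0 \; .
\end{align}
An analysis at the scale of the denominator then gives neither the order of $\pr(Q_i>x)$ nor the
range of finite moments of $Q_i$. The problem solved in this paper is to find the tail index of each
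$Q_i$.

To our knowledge, earlier answers are confined to special networks. For two stations in series,
Scheller-Wolf and Sigman \cite{SWS} proved a conjecture of Wolff: if the first station is the faster
one and its service times have infinite variance, then the mean delay at the second is
infinite. Tail estimates for stations in series are given in \cite{HS} and \cite{BF04}, and for a
fluid network with two nodes in \cite{FM}. For general networks, \cite{DM} gives sufficient
conditions for finite moments, which are the same for all stations. Overflows of fluid networks
caused by several jumps are studied in \cite{CBRZ}, over a finite horizon.

A degeneracy similar to~(\ref{eq:degenerate}) occurs in extremally independent time series. Building
on \cite{HR07}, Kulik and Soulier \cite{KS} remove it by conditioning on one large variable and
normalizing each of the others by its own regularly varying function, whose index they call a
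conditional scaling exponent. They recover the tail of a product from this description, provided
that small values of the conditioning variable can be neglected.

We apply this idea with stations in place of time lags. Services of length of order $u$ occur
together at all stations of a set $S$ with a probability of about $u^{-\theta(S)}$, where
$\theta(S)=\sum_{j\in S}(\alpha_j-1)$. We show that queue $i$ is then of order about
$u^{\kappa_i(S)}$, for an explicit exponent $\kappa_i(S)$, and that the tail index of $Q_i$ is
\begin{align}
  \label{eq:beta}
  \beta_i = \min_{S} \frac{\theta(S)}{\kappa_i(S)} \; .
\end{align}
Exponents strictly between 0 and 1 appear when the backlog at $S$ loads station $i$ exactly to its
capacity. This happens already for stations in series with equal rates. It is the hardest case,
because several stations may then interact while fluctuating on different scales.

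In Section~\ref{sec:scaling}, we state our assumption and identify the conditional scaling
functions. Section~\ref{sec:tail} contains the main result, two examples and a comparison with other
results involving several jumps. In Section~\ref{sec:long}, we study long services in the stationary
network. Sections~\ref{sec:proofscaling} and~\ref{sec:prooftail} contain the proofs of the two
theorems, and Section~\ref{sec:concluding} lists the questions which they leave open.

\section{Saturated networks and conditional scaling exponents}
\label{sec:scaling}
The nodes of the network are the stations $1,\dots,d$ and finitely many sources. We view a source as
a server which is always busy and creates a customer at each completion. The service times at node
$k$ are i.i.d.\ copies of a positive variable $\sigma_k$ with distribution $F_k$ and mean
$1/\mu_k$. A customer leaving node $k$ joins station $j$ with probability $p_{kj}$, and leaves the
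network with the remaining probability. All service times and routing decisions are independent. A
station serves one customer at a time, without interruption, and is idle only when it is
empty. Vectors are rows indexed by the stations. We write $P=(p_{kj})_{1\le k,j\le d}$, and $a_j$
for the rate of arrivals at $j$ from the sources.

\begin{hypothesis}
  \label{hypo:main}
  The network has the following properties.
  \begin{enumerate}[a.]
  \item $P^n\to0$, and $\lambda=a(\Id-P)^{-1}$ satisfies $0<\lambda_j<\mu_j$ for all $j$.
  \item For $j$ in a set $H$ of stations, $\bar F_j$ is regularly varying with index
    $-\alpha_j<-1$. At all other nodes the service time has finite moments of all orders, and we set
    $\alpha_j=\infty$.
  \item No station has constant service times.
  \end{enumerate}
\end{hypothesis}

This assumption is in force throughout. We add two comments.
\begin{itemize}
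\item Condition a is the usual stability condition; see \cite{BF94,Dai}. We work with any stationary
  version, indexed by $\Rset$, of the Markov process of queue lengths and residual service times.
  The number of customers at station $j$ at time $t$ is $Q_j(t)$, and $Q_j=Q_j(0)$.
\item Condition c ensures that a station loaded to its capacity does fluctuate.
\end{itemize}
For $S\subset H$, we put
\begin{align*}
  g_S(u) = \prod_{j\in S} u\bar F_j(u) \; , \qquad \theta(S) = \sum_{j\in S}(\alpha_j-1) \; .
\end{align*}
If the stations of $S$ never run out of customers, the output rates $\nu^S$ and input rates
$\lambda^S$ are given by the traffic equations of \cite{GM}:
\begin{align}
  \label{eq:traffic}
  \lambda^S = a+\nu^SP \; , \qquad \nu_j^S=\mu_j \ \ (j\in S) \; , \qquad
  \nu_j^S=\mu_j\wedge\lambda_j^S \ \ (j\notin S) \; .
\end{align}
Thus $\nu^S$ is the fixed point of a monotone map, some iterate of which is a contraction. It is
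unique, it increases with $S$, and $\nu^\emptyset=\lambda$. Any vector which is at least as large as
its image is at least $\nu^S$. As in \cite{CM}, we divide the stations into overloaded, critical and
underloaded ones:
\begin{align*}
  \cO(S)=S\cup\{j:\lambda_j^S>\mu_j\} \; , \quad \cC(S)=\{j\notin S:\lambda_j^S=\mu_j\} \; , \quad
  \cU(S)=\{j\notin S:\lambda_j^S<\mu_j\} \; .
\end{align*}
For $l\in\cC(S)$, let $\pi_{kl}$ be the probability that $l$ is the first station outside $\cU(S)$
visited by a customer who has just left station $k$. The stations which govern the fluctuations of
queue $l$ are those of
\begin{align*}
  V_l=\{k\in\cU(S):\pi_{kl}>0\} \quad \text{and} \quad
  \partial_l=\{l\}\cup\{k\notin\cU(S):\pi_{kl}>0\} \; .
\end{align*}
With $w_k(x)=\esp[(\sigma_k/x)^2\wedge1]$, define
\begin{align*}
  w_l^S(x)=\sum_{k\in\partial_l}w_k(x)+\sum_{k\in V_l}\bar F_k(x) \ \ (l\in\cC(S)) \; , \qquad
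  w_l^S(x)=1/x \ \ (l\in\cO(S)) \; .
\end{align*}

\begin{definition}[Conditional scaling exponent]
  For $l\notin\cU(S)$, the conditional scaling function of station $l$ given $S$ is
  $b_l^S(u)=\inf\{x>0: uw_l^S(x)\le1\}$. Its index of regular variation $\kappa_l(S)$ is the {\bf
    conditional scaling exponent}. For $l\in\cU(S)$, we set $\kappa_l(S)=0$.
\end{definition}
Hence $\kappa_l(S)=1$ for an overloaded station, while for a critical one
\begin{align*}
  1/\kappa_l(S) = 2\wedge\min\{\alpha_k: k\in V_l\cup\partial_l\} \in (1,2] \; .
\end{align*}
Note also that $w_k(x)\ge cx^{-2}$ for large $x$, so that $b_l^S(u)\ge c\sqrt u$, for some $c>0$.

The next result justifies the definition. Given $S$ and $M>1$, let $\cA_u$ be the event that
\begin{itemize}
\item each station of $S$ has performed, within $(-Mu,0)$, a service longer than $u$;
\item $Q_j(0)>4\mu_ju$ for all $j\in\cO(S)$, and all residual service times at time 0 are less than
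  $u$.
\end{itemize}

\begin{theorem}
  \label{theo:scaling}
  Let $\emptyset\ne S\subset H$ and let $M$ be large enough. Then $\pr(\cA_u)/g_S(u)$ is bounded
  away from zero and infinity as $u\to\infty$. Let $\tau$ be uniform on $[u,2u]$ and independent of
  the network. For every $l\notin\cU(S)$, the conditional distributions of $Q_l(\tau)/b_l^S(u)$
  given $\cA_u$ are asymptotically tight in $(0,\infty)$:
  \begin{align*}
    \lim_{m\to\infty}\liminf_{u\to\infty}
    \pr\left(\frac1m\le\frac{Q_l(\tau)}{b_l^S(u)}\le m \;\Big|\; \cA_u\right)=1 \; .
  \end{align*}
\end{theorem}
The proof is in Section~\ref{sec:proofscaling}. Tightness takes the place of the convergence assumed
in \cite{KS}, and it is enough to identify tail indices.

\subsection{The fluid network}
Exact constants will be expressed through a deterministic model. Let
$\cZ_S=(\Rset\times(0,\infty))^S$. For $z=(t_j,y_j)_{j\in S}\in\cZ_S$, consider a fluid network,
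initially empty, in which station $j\in S$ is stopped during $J_j=[t_j,t_j+y_j]$. Put
$J_j=\emptyset$ for $j\notin S$. The contents $q^z\ge0$ and the outflows $f^z$ satisfy, for
$I=(s,t]$,
\begin{align}
  \label{eq:fluid}
  q^z(t)-q^z(s)=a|I|-f^z(I)(\Id-P) \; , \qquad f_j^z(I)=\mu_j|I\setminus J_j|-\ell_j(I) \; ,
\end{align}
where $\ell_j$ is a nonnegative measure carried by $\{q_j^z=0\}$. This is the reflection problem of
\cite{HR81}. For every c\`adl\`ag input it has a unique solution, and both the content and the
regulator are Lipschitz functions of the input for the uniform norm, with a constant depending only
on $P$; see \cite[Chapter~14]{Whitt}.

In particular $q^z$ and $f^z$ are continuous in $z$, and $f_j^z$ has a bounded density
$\dot f_j^z\ge0$. At almost every time, a station which is not stopped has outflow rate $\mu_j$ if
it is nonempty, and outflow equal to its inflow if it is empty. Writing $z\setminus j$ for $z$
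without the stop of station $j$, we define a measure on $\cZ_S$ by
\begin{align*}
  m_S(\rmd z)=\prod_{j\in S}\dot f_j^{z\setminus j}(t_j)\,\alpha_jy_j^{-\alpha_j-1}\,\rmd t_j\,\rmd y_j \; .
\end{align*}
For $r>0$ we have the homogeneity properties
\begin{align}
  \label{eq:homogeneity}
  q^{rz}(rt)=rq^z(t) \; , \qquad m_S(r\,\cdot)=r^{-\theta(S)}m_S(\cdot) \; .
\end{align}

\section{Tail of the queue lengths}
\label{sec:tail}
Given $S$, queue $i$ needs a time of order $1/w_i^S(x)$ to reach the level $x$. This leads to the
function
\begin{align*}
  h_i(x)=\sum_{S\subset H:\ i\notin\cU(S)} g_S\left(1/w_i^S(x)\right) \; .
\end{align*}
The sum is empty if and only if $i\in\cU(H)$. Otherwise $h_i$ is regularly varying with index
$-\beta_i$, where the minimum in~(\ref{eq:beta}) runs over the same sets $S$.

\begin{theorem}
  \label{theo:tail}
  If $i\in\cU(H)$, then all moments of $Q_i$ are finite. Otherwise the following holds.
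  \begin{enumerate}[(i)]
  \item There exist $c>0$ and a slowly varying function $\ell$ such that, for large $x$,
    \begin{align}
      \label{eq:order}
      c\,h_i(x)\le\pr(Q_i>x)\le\ell(x)h_i(x) \; .
    \end{align}
    One can take $\ell$ constant, unless $\theta(S)=1$ for some $S$ with $i\in\cC(S)$. In all cases,
    $\esp[Q_i^r]$ is finite for $0<r<\beta_i$ and infinite for $r>\beta_i$.
  \item Assume that $i\in\cO(S)$ for every $S$ which attains the minimum in~(\ref{eq:beta}). Then
    \begin{align}
      \label{eq:exact}
      \pr(Q_i>x)\sim\sum_S c_{S}\,g_S(x) \; , \qquad c_{S}=m_S(\{z:q_i^z(0)>1\})\in(0,\infty) \; ,
    \end{align}
    where the sum runs over these sets.
  \end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:prooftail}. Once $\cU(S)$ is given, the relation $\lambda_i^S=\mu_i$
is an affine equation in $\mu$, in which $\mu_i$ has the coefficient $1-\pi_{ii}>0$. So part (ii)
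applies whenever $\mu$ avoids finitely many hyperplanes. We now give two examples, with the
convention that $\beta_i=\infty$ if $i\in\cU(H)$.

\subsection{Stations in series}
Let the customers visit the stations $1,\dots,d$ in this order, and let $H=\{1\}$ and
$\alpha=\alpha_1$. For $i\ge2$, we have $\lambda_i^H=\min_{k<i}\mu_k$. Thus $\beta_i=\alpha-1$ if
$\mu_i$ is below this minimum, and $\beta_i=\infty$ if it is above. The first case agrees with
\cite{SWS}.

Assume now that all the rates are equal. Each station $i\ge2$ is critical, with $V_i=\emptyset$ and
$\partial_i=\{i-1,i\}$. Therefore
\begin{align*}
  \beta_1=\alpha-1 \; , \qquad \beta_2=(\alpha\wedge2)(\alpha-1) \; , \qquad
  \beta_i=2(\alpha-1) \ \ (i\ge3) \; .
\end{align*}
The mean queue at the second station is finite if $\alpha>(1+\sqrt5)/2$ and infinite if
$\alpha<(1+\sqrt5)/2$. By Little's formula, the same holds for the mean delay. At the later stations
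the threshold is $3/2$.

\subsection{Two merging flows}
Let stations 1 and 2 be fed by separate sources and send all their customers to station 3, from which
they leave. Let $H=\{1,2\}$ and $\gamma=\min(2,\alpha_1,\alpha_2)$. Assume that
$\mu_3>\lambda_1+\mu_2$, so that a backlog at station 2 alone is harmless. Then
\begin{align*}
  \beta_3=
  \begin{cases}
    \alpha_1-1 & \text{if } \mu_3<\mu_1+\lambda_2 \; , \\
    \min\{\gamma(\alpha_1-1),\ \alpha_1+\alpha_2-2\} & \text{if } \mu_3=\mu_1+\lambda_2 \; , \\
    \alpha_1+\alpha_2-2 & \text{if } \mu_1+\lambda_2<\mu_3<\mu_1+\mu_2 \; , \\
    \gamma(\alpha_1+\alpha_2-2) & \text{if } \mu_3=\mu_1+\mu_2 \; , \\
    \infty & \text{if } \mu_3>\mu_1+\mu_2 \; .
  \end{cases}
\end{align*}

\subsection{Comparison with other results on several big jumps}
A tail index given by the cheapest set of jumps which creates a positive drift is known for a fluid
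buffer fed by on-off sources \cite{ZBM}, for the multi-server queue \cite{FK}, and for fluid networks
over a finite horizon \cite{CBRZ}. The sets with $\kappa_i(S)=1$ in~(\ref{eq:beta}) play the same
role. The effect of a long period of zero drift appears in \cite{BF04}, for two stations in series
with finite variances, and in \cite{BM}, for a queue with two servers at half load. In these two
models one queue is critical. In a network, any number of stations may be critical together, with
feedback among them and with different exponents, as in the first example when $\alpha<2$.

\section{Long services}
\label{sec:long}
Let $\mathcal F_t$ be the history up to time $t$, the length of a service being revealed when it
starts. The lengths of the services which start after $t$ and the routing decisions made after $t$
form independent i.i.d.\ sequences, independent of $\mathcal F_t$. We call them fresh at $t$.

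For $I=(s,t]$, let $A_j(I)$ and $D_j(I)$ be the numbers of arrivals and departures at station $j$,
and let $Y_j(I)$ be $\mu_j$ times its idle time. Define the noises $\xi$ and $\eta$ by
\begin{align}
  \label{eq:noise}
  D(I)=\mu|I|-Y(I)+\xi(I) \; , \qquad A(I)=a|I|+D(I)P+\eta(I) \; .
\end{align}
Of course $Q(t)-Q(s)=A(I)-D(I)$. Let $T_j(t)=t-\sup\{s\le t:Q_j(s)=0\}$ be the age of the current
busy period.

The letter $K$ denotes constants which depend only on the rates and the routing. Constants $C$ may
also depend on the distributions and on fixed parameters such as $\epsilon$, $\delta$ and $L$
below. They do not depend on time or on the scales $u,v,x,y$, which are always large. At most one
customer leaves each node at a given instant, so $Q_j\le K$ at the beginning of a busy period.

\begin{lemma}
  \label{lem:product}
  Let $j_1,\dots,j_n$ be nodes, not necessarily distinct, $W_1,\dots,W_n$ bounded intervals and
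  $y_1,\dots,y_n\ge1$. Consider the $n$-tuples of distinct services such that the $r$-th one takes
  place at $j_r$, is longer than $y_r$ and meets $W_r$. Their expected number is at most
  \begin{align*}
    C\prod_{r=1}^n\esp\left[(|W_r|+\sigma_{j_r})\mathbf 1_{\{\sigma_{j_r}>y_r\}}\right] \; .
  \end{align*}
  If the $r$-th service must start in $W_r$, the bound is $C\prod_r(1+|W_r|)\bar F_{j_r}(y_r)$. Both
  bounds hold conditionally on $\mathcal F_t$ for services which start after $t$.
\end{lemma}
\begin{proof}
  Choose $h>0$ such that $\bar F_j(h)>0$ at all nodes. Take first $n=1$, and let $\phi(s)$ be the
  probability that a service starting at time $s$ qualifies. The length of a service is independent
  of everything revealed before it. Hence the expected number of qualifying services is
  \begin{align*}
    \esp\sum\phi(\text{start})
    =\frac1{\bar F_j(h)}\,\esp\sum\phi(\text{start})\mathbf 1_{\{\text{length}>h\}}
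    \le\frac1{\bar F_j(h)}\sum_{m\in\mathbb Z}\ \sup_{[mh,mh+h)}\phi \; ,
  \end{align*}
  because at most one service longer than $h$ starts at a given node in each interval $[mh,mh+h)$.
  In the first case $\phi(s)\le\bar F_j(y\vee(\inf W-s))\mathbf 1_{\{s\le\sup W\}}$, and in the second
  $\phi=\bar F_j(y)\mathbf 1_W$. This gives the bounds. The computation also applies to the services
  revealed after a stopping time, conditionally on the past. For general $n$, fix the order in which
  the $n$ lengths are revealed, breaking ties by the index of the node, and apply the conditional
  bound $n$ times, beginning with the last service.
\end{proof}

Fix a small $\delta>0$. We say that station $j$ is \emph{$u$-blocked} at time $t$ if, for some
$v\in\{u,2u,4u,\dots\}$, a service at $j$ longer than $\delta v$ meets $(t-v,t]$. Let $\Sigma(t,u)$
be the set of these stations. Let $E_k(W,y)$ be the event that $k$ is $y$-blocked at some time of the
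interval $W$. By Lemma~\ref{lem:product}, Karamata's theorem and Potter's bounds, for $S\subset H$
and $k\in H\setminus S$,
\begin{gather}
  \pr(\Sigma(t,u)\supset S)\le Cg_S(u) \; , \label{eq:blocked} \\
  \pr(\Sigma(t,u)\supset S,\ E_k(W,y))\le Cg_S(u)(|W|+y)\bar F_k(y) \; . \label{eq:onemore}
\end{gather}
The same bounds hold with $\cA_u$ in place of $\{\Sigma(t,u)\supset S\}$. If $k\notin H$, then
$\pr(E_k(W,y))/(1+|W|)$ decays faster than any power of $y$.

\subsection{The noise}
For $y\le u$, let $\Lambda_j(I)$ be the time in $I$ which station $j$ spends on services that have
already lasted more than $\delta y$. Given $\epsilon>0$, define
\begin{align*}
  R_j(t,u,y)&=\{|\xi_j(I)+\mu_j\Lambda_j(I)|\le\epsilon y \text{ for all } I\subset(t-u,t]\} \; ,
  \quad 1\le j\le d \; , \\
  R_0(t,u,y)&=\{|\eta_j(I)|\le\epsilon y \text{ for all } j \text{ and all } I\subset(t-u,t]\} \; .
\end{align*}
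On $R_j$ we always have $\xi_j(I)\le\epsilon y$. We also have $\xi_j(I)\ge-\epsilon y$ if no service
at $j$ longer than $\delta y$ meets the window. Put $w_0(y)=y^{-2}$.

\begin{lemma}
  \label{lem:noise}
  Let $\epsilon,L>0$ and let $\delta$ be small enough. For $S\subset H$, $0\le k\le d$ and $y\le u$,
  \begin{align}
    \label{eq:regular}
    \pr(R_k(t,u,y)^c,\ \Sigma(t,u)\supset S)\le Cg_S(u)(uw_k(y))^L \; .
  \end{align}
  This remains true, with another $C$, if $\delta$ is decreased in the definition of $\Sigma$ only.
\end{lemma}
\begin{proof}
  By~(\ref{eq:blocked}) we may assume that $uw_k(y)$ is below a small constant, which forces
  $y\ge\sqrt u$. The right hand side of~(\ref{eq:regular}) is at least a fixed power of $1/u$, so we
  may discard events whose probabilities decay faster than all powers. We can thus assume that no
  node starts more than $n=\lceil2u\max_j\mu_j\rceil$ services in the window, and that no service
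  longer than $\delta y$ at a source meets it.

  We use the sequences which are fresh at $t-u$. For $k\ge1$, the quantity
  $\xi_k(I)+\mu_k\Lambda_k(I)$ is, up to an error $K\delta y$, an increment of the random walk with
  steps $1-\mu_k(\sigma_k\wedge\delta y)$. Up to the same error, $\eta_j(I)$ is a linear combination
  of increments of such walks for the sources and of walks whose steps are centered routing
  indicators. If $R_k$ fails, one of the walks concerned exceeds $\epsilon y/K$ in modulus within
  $n+1$ steps. Its steps are bounded by $K\delta y$, their variance is at most $Cy^2w_k(y)$, and
  their mean is at most $Cyw_k(y)$ in modulus. The total drift is therefore a small fraction of
  $\epsilon y/K$.

  For i.i.d.\ centered steps bounded by $m$, with variance $s^2$, Bennett's maximal inequality bounds
  the probability of leaving $(-r,r)$ within $n$ steps by $2(\mathrm ens^2/(mr))^{r/m}$. Here this
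  gives $(Cuw_k(y))^{\epsilon/(K\delta)}$, which is at most $C(uw_k(y))^L$ for small $\delta$. The
  same bound holds given the value of one step, since one step moves the walk by at most
  $K\delta y$.

  Finally, a service which blocks $j\in S$ either started by time $t-u$, or is one of the first $n$
  fresh services at $j$ and is longer than $\delta u$. The stations of the first kind form a set
  $S_1$ and define an event of $\mathcal F_{t-u}$, of probability at most $Cg_{S_1}(u)$. For each of
  the others, we sum over the position of the long service and obtain a factor
  $n\bar F_j(\delta u)\le Cu\bar F_j(u)$. Independence of the fresh sequences
  gives~(\ref{eq:regular}). In this last paragraph, $\delta$ affects only the constant.
\end{proof}

Let $G(t,u)$ be the event that $\Sigma(t,u)\subset H$ and that $R_k(t,v,v)$ holds for all $k$ and all
$v\in\{u,2u,\dots\}$. Since $vw_k(v)$ is bounded by a negative power of $v$, Lemma~\ref{lem:noise}
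with $S=\emptyset$ and a larger exponent shows that, for small $\delta$,
\begin{align}
  \label{eq:good}
  \pr(G(t,u)^c)\le Cu^{-L} \; .
\end{align}
From now on $L$ is as large as needed, $\epsilon$ is small, and $\delta<\epsilon$ is chosen last so
that~(\ref{eq:regular}) and~(\ref{eq:good}) hold.

\subsection{Underloaded stations}
The next lemma states that underloaded queues stay short as long as none of them is blocked, whatever
happens at the other stations. The fixed point inequality in its proof is in the spirit of network
calculus; see \cite{Chang}.

\begin{lemma}
  \label{lem:stable}
  Let $S\subset H$, and let $V=\cU(S)$ or $V=V_l$ for some $l\in\cC(S)$.
  \begin{enumerate}[(i)]
  \item Almost surely on $G(t,u)\cap\{\Sigma(t,u)\cap V=\emptyset\}$, we have
    $Q_j(t)+T_j(t)\le K\epsilon u$ for all $j\in V$.
  \item Let $W$ be a compact interval with $|W|\le y^3$. Outside an event of probability
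    $O(y^{2-L})$, either $\sum_{k\in V}Q_k\le K\epsilon y$ throughout $W$, or $E_k(W,y)$ occurs for
    some $k\in V\cap H$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $t=0$, and let $P_V$ be the restriction of $P$ to $V$. A station $k\notin V$ which feeds $V$
  is not in $\cU(S)$, so $\nu_k^S=\mu_k$. On $V$, put $\nu'=\nu^S+\rho\mathbf 1(\Id-P_V)^{-1}$, with
  $\rho>0$ so small that $\nu_j'<\mu_j$. Then
  \begin{align*}
    a_j+(\nu'P_V)_j+\sum_{k\notin V}\mu_kp_{kj}=\nu_j'-\rho \; , \qquad j\in V \; .
  \end{align*}
  By stationarity, there are almost surely arbitrarily large $n$ with $\max_jQ_j(-n)\le\rho n/2$. Fix
  one, and put $e_j=\sup_{0\le s\le n}\{D_j(-s,0]-\nu_j's\}$ for $j\in V$. On the event considered and
  for $I\subset(-s,0]$, the quantities $|\eta_j(I)|$, $\xi_j(I)$ and, if $j\in V$, $-\xi_j(I)$ are
  at most $2\epsilon(u+s)$. Hence, by~(\ref{eq:noise}),
  \begin{align*}
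    A_j(-s,0]\le(\nu_j'-\rho)s+(eP_V)_j+K\epsilon(u+s) \; , \qquad j\in V \; , \ s\le n \; .
  \end{align*}
  Let $s'=\min(n,s+T_j(-s))$. Station $j$ is busy during $(-s',-s]$ and $Q_j(-s')\le K+\rho s'/2$. For
  $\epsilon$ small compared with $\rho$, we obtain
  \begin{align*}
    Q_j(0)+D_j(-s,0]&=Q_j(-s')+A_j(-s',0]-D_j(-s',-s] \\
    &\le\nu_j's-(\mu_j-\nu_j')(s'-s)+(eP_V)_j+K\epsilon u \; .
  \end{align*}
  It follows that $e\le eP_V+K\epsilon u\mathbf 1$, so $e\le K\epsilon u\mathbf 1$. Taking now $s=0$
  gives $Q_j(0)+\min(n,T_j(0))\le K\epsilon u$, and (i) follows as $n\to\infty$.

  For (ii), cover $W$ by a grid of mesh $\epsilon y$ which starts at its left endpoint.
  By~(\ref{eq:good}), $G(t,y)$ holds at all grid points, outside an event of probability
  $O(y^{2-L})$. Then at most $K\epsilon y$ customers arrive between two consecutive points, and it
  suffices to apply (i) at the grid points in $W$.
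\end{proof}

\subsection{The limiting distribution of long services}
Let $\Pi_{S,x}$ be the point process on $\cZ_S$ obtained by choosing one service at each station of
$S$, in all possible ways, and dividing starting times and lengths by $x$. For $S=\emptyset$ it
consists of one point, with no stop. Services at one station do not overlap, so the number of points
in a compact set is bounded by a constant.

\begin{lemma}
  \label{lem:fluid}
  Let $\cK\subset\cZ_S$ be compact and let $M,\zeta>0$. Outside an event of probability $o(g_S(x))$,
  the following holds. If $\Pi_{S,x}$ has a point $z$ in $\cK$, then it has only one, no other
  service longer than $\zeta x$ meets $[-Mx,Mx]$, and
  \begin{align*}
    \sup_{|t|\le M}|x^{-1}Q(xt)-q^z(t)|+\sup_{I\subset(-M,M]}|x^{-1}D(xI)-f^z(I)|\le\zeta \; .
  \end{align*}
\end{lemma}
\begin{proof}
  Enlarge $M$ so that all stops of all $z\in\cK$ lie in $(-M,M)$, and take $\delta$ smaller than
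  their lengths and than $\zeta$. Suppose that there is a point in $\cK$. By
  Lemma~\ref{lem:product}, at the cost of a probability $o(g_S(x))$, we may assume that no other
  service longer than $\delta x$ meets $[-Mx,Mx]$ and that $\Sigma(-Mx,x)=\emptyset$. By
  Lemma~\ref{lem:noise}, we may also assume $G(-Mx,x)$ and all the events $R_k(Mx,2Mx,x)$.

  Lemma~\ref{lem:stable} with $V=\cU(\emptyset)$ gives $|Q(-Mx)|\le K\epsilon x$. Moreover,
  $x^{-1}\Lambda_j(xI)$ differs from $|I\cap J_j|$ by at most $\delta$. By~(\ref{eq:noise}), the
  rescaled pair $(Q,Y)$ solves the reflection problem~(\ref{eq:fluid}) on $[-M,M]$, with an input
  perturbed by at most $K\epsilon$. We conclude by the Lipschitz property, taking $\epsilon$ small.
\end{proof}

The induction in the next proof follows the one used for Markov chains in \cite{KS}: we integrate out
one step and use the uniform convergence of the resulting functions.

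\begin{lemma}
  \label{lem:intensity}
  The measures $\esp[\Pi_{S,x}]/g_S(x)$ converge vaguely to $m_S$ on $\cZ_S$.
\end{lemma}
\begin{proof}
  There is nothing to prove for $S=\emptyset$. By the second bound of Lemma~\ref{lem:product}, the
  part of a compact set where two starting times differ by at most $\rho$ has asymptotic mass
  $O(\rho)$. So it is enough to consider a continuous function $\varphi$ with compact support, on
  which a given $t_j$ is strictly larger than the other starting times. Let $S'=S\setminus\{j\}$.
  Integrating out the length of the last service gives
  \begin{align*}
    \frac{\esp[\Pi_{S,x}(\varphi)]}{g_S(x)}
    =\frac1{g_{S'}(x)}\,\esp\sum_{z'\in\Pi_{S',x}}\frac1x\sum_t\varphi_x(z',t/x) \; , \qquad
    \varphi_x(z',t)=\frac{\esp[\varphi(z',t,\sigma_j/x)]}{\bar F_j(x)} \; ,
  \end{align*}
  where $t$ runs over the starting times of the services at $j$. By regular variation, $\varphi_x$
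  converges uniformly to $\bar\varphi(z',t)=\int\varphi(z',t,y)\alpha_jy^{-\alpha_j-1}\rmd y$.

  The number of starts in an interval differs from $D_j$ by at most one. By Lemma~\ref{lem:fluid},
  outside an event of probability $o(g_{S'}(x))$, the normalized inner sum is therefore uniformly
  close to
  \begin{align*}
    \psi(z')=\int\bar\varphi(z',t)f_j^{z'}(\rmd t) \; .
  \end{align*}
  The exceptional event does not contribute. Indeed, the number of relevant points $z'$ is bounded,
  and the number of relevant starts is at most $Cx$, apart from an excess with exponentially small
  expectation. The function $\psi$ is continuous with compact support, so by induction the limit is
  $m_{S'}(\psi)$. This equals $m_S(\varphi)$, because the stop of $j$ has no effect on the fluid
  network before $t_j$.
\end{proof}

Lemmas~\ref{lem:fluid} and~\ref{lem:intensity} imply that, for every relatively compact open set
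$B\subset\cZ_S$,
\begin{align}
  \label{eq:open}
  \liminf_{x\to\infty}\pr(\Pi_{S,x}(B)\ge1)/g_S(x)\ge m_S(B) \; .
\end{align}

\begin{lemma}
  \label{lem:scenario}
  Let $\emptyset\ne S\subset H$. There exists $z$ in the support of $m_S$, all of whose stops end
  before time 0, such that $q_j^z(0)>0$ for all $j\in\cO(S)$.
\end{lemma}
\begin{proof}
  Since $\lambda_j>0$, there is a path from a source to $j$. The outflow of a station which is not
  stopped is at least the minimum of its rate and its inflow. So the inflow at $j$ is bounded below
  by a positive constant whenever no other station is stopped. Consequently, $m_S$ has a positive
  density on the open set where the stops are disjoint, and on this set each station of $S$ is
  nonempty at the end of its stop.

  The content of station $j$ decreases at rate at most $\mu_j$. We place the stops one after the
  other, each so short and so close to the previous one that the stations stopped earlier cannot
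  empty in the meantime. All stations of $S$ are then nonempty during an interval which follows the
  last stop. At almost every time of this interval, $\dot f^z$ is at least as large as its image
  under the map~(\ref{eq:traffic}), so $\dot f^z\ge\nu^S$. Hence $q_j^z$ grows at rate at least
  $\lambda_j^S-\mu_j>0$ for $j\in\cO(S)\setminus S$. It remains to shift time so that 0 is interior to
  this interval.
\end{proof}

\section{Proof of Theorem~\ref{theo:scaling}}
\label{sec:proofscaling}
We fix $S$ and write $\cO,\cC,\cU,b_l,\kappa_l$ without reference to it. We first eliminate the
underloaded stations, as in \cite{CM}. For $l\in\cC$, let
\begin{align*}
  \tilde Q_l=Q_l+\sum_{k\in\cU}\pi_{kl}Q_k \; , \qquad
  \tilde\eta_l=\eta_l+\sum_{k\in\cU}\pi_{kl}\eta_k \; , \qquad \bar D(I)=D(I)-\nu^S|I| \; .
\end{align*}
For $j\in\cU\cup\cC$ we have $\lambda_j^S=\nu_j^S$, so the increment of $Q_j$ over $I=(s,t]$ is
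$(\bar DP)_j-\bar D_j+\eta_j$. Since $\pi_{kl}=p_{kl}+\sum_{j\in\cU}p_{kj}\pi_{jl}$, this gives
\begin{align}
  \label{eq:identity}
  \tilde Q_l(t)-\tilde Q_l(s)=\tilde\eta_l(I)+\sum_{k\notin\cU}\pi_{kl}\bar D_k(I)-\bar D_l(I) \; .
\end{align}
Here $\bar D_k=\xi_k-Y_k$ for $k\notin\cU$, and only the stations of $\partial_l$ contribute. The
matrix $(\pi_{kl})_{k,l\in\cC}$ has spectral radius less than one, since every customer eventually
leaves. The identity~(\ref{eq:identity}) also holds when $\cU$ is replaced by a subset, both there and
in the definitions of $\pi$, $\tilde Q$ and $\tilde\eta$. This replacement can only decrease
$\pi_{kl}$ and $\tilde Q_l$.

The first lemma will show that $b_l$ is not too small. It will also provide the negligibility
condition needed to pass from conditional to unconditional tails.

\begin{lemma}
  \label{lem:upper}
  Let $l\in\cC$, $H_l=(V_l\cup\{l\})\cap H$ and $x\le u\le1/w_l^S(x)$. Outside an event of probability
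  at most $Cg_S(u)(uw_l^S(x))^L+Cx^{2-L}$, the conditions
  \begin{align}
    \label{eq:conditions}
    Q_l(t)>x \; , \qquad T_l(t)<u \; , \qquad \Sigma(t,u)\supset S
  \end{align}
  imply $E_k([t-u,t],x)$ for some $k\in H_l$. Consequently, their probability is at most
  \begin{align}
    \label{eq:condupper}
    Cg_S(u)\Big\{(uw_l^S(x))^L+u\sum_{k\in H_l}\bar F_k(x)\Big\}+Cx^{2-L} \; .
  \end{align}
  The same holds if $\delta$ is decreased in the third condition of~(\ref{eq:conditions}).
\end{lemma}
\begin{proof}
  Note that $u\le Cx^2$. Suppose that none of the events $E_k([t-u,t],x)$, $k\in H_l$, occurs. By
  Lemmas~\ref{lem:noise} and~\ref{lem:stable}(ii), we may assume that $R_k(t,u,x)$ holds for
  $k\in\partial_l\cup\{0\}$ and that $\sum_{k\in V_l}Q_k\le K\epsilon x$ on $[t-u,t]$. We may also
  assume that no service at $l$ longer than $\delta x$ meets the window, since for $l\notin H$ this
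  has negligible probability.

  Apply~(\ref{eq:identity}) with $s=t-T_l(t)$. We have $\tilde Q_l(s)\le K\epsilon x$ and
  $|\tilde\eta_l(I)|\le K\epsilon x$. Moreover $\bar D_k(I)\le\xi_k(I)\le\epsilon x$ for
  $k\in\partial_l$, and $\bar D_l(I)=\xi_l(I)\ge-\epsilon x$ because $l$ is busy during $I$. Hence
  $Q_l(t)\le K\epsilon x<x$, a contradiction. The bound~(\ref{eq:condupper}) now follows
  from~(\ref{eq:onemore}).
\end{proof}

We now recall the fluctuations of renewal processes. Let $N_k$ be the counting function of the
service times at node $k$ which are fresh at $s$, let $\hat N_k(t)=N_k(t)-\mu_kt$, and let $r_k$ be
the residual service time at $s$. For $I\subset(s,s+v]$,
\begin{align}
  \label{eq:renewal}
  |\xi_k(I)|\le K(1+r_k)+2\sup_{t\le v}|\hat N_k(t)| \; , \qquad D_k(s,s+v]\le1+N_k(v) \; .
\end{align}
If $v\to\infty$ and $vw_k(x)\to1$, then $\hat N_k(v\,\cdot)/x$ converges in the $M_1$ topology to a
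nondegenerate centered stable L\'evy process with index $\alpha_k\wedge2>1$; see \cite[Sections~4.5
and~7.3]{Whitt}. For every $m$, this process has a positive probability of being below $-m$ at time
1, and a positive probability of staying above $m$ on $[1/2,1]$. Similarly, by Donsker's theorem for
the sources and the routing sequences, $\sup_I|\eta_j(I)|\le K\max_kr_k+O_P(\sqrt v)$.

The second lemma states that a critical station with a short queue is likely to be idle for a
substantial time.

\begin{lemma}
  \label{lem:idle}
  Let $l\in\cC$ and $x=b_l(v)$. There exists $p>0$ such that, for all large $v$ and all $s$,
  \begin{align*}
    \pr(Y_l(s,s+v]\ge x\mid\mathcal F_s)\ge p \qquad \text{on } \{\tilde Q_l(s)\le x,\ \max_kr_k\le x\} \; .
  \end{align*}
\end{lemma}
\begin{proof}
  Let $J=(s,s+v]$. We have $vw_l^S(x)\to1$, so the term of some station $k$ in $vw_l^S(x)$ is at
  least $1/(2d)$. Consider the event
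  \begin{align*}
    \sum_j|\eta_j(I)|+\sum_{j\in\partial_l\setminus\{k\}}|\xi_j(I)|\le m_0x \qquad \text{for all } I\subset J \; .
  \end{align*}
  With probability tending to one, each node $j$ has at most $2\mu_jv$ departures in
  $J$. By~(\ref{eq:renewal}), for large $m_0$ the event above thus contains, up to a set of
  vanishing probability, an event of probability at least $1/2$ which is independent of the fresh
  service times at $k$. We work on this event, and distinguish three cases.

  Suppose that $k\in\partial_l\setminus\{l\}$. Since $\tilde Q_l(s+v)\ge0$, the
  relations~(\ref{eq:identity}) and~(\ref{eq:renewal}) yield
  \begin{align*}
    Y_l(J)\ge-\pi_{kl}\hat N_k(v)-(m_0+2)x \; .
  \end{align*}
  As $vw_k(x)\ge1/(2d)$, the right hand side exceeds $x$ with a probability bounded away from zero.

  Suppose that $k=l$. Then~(\ref{eq:identity}) yields $Y_l(J)\ge(1-\pi_{ll})\xi_l(J)-(m_0+1)x$. If
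  $Y_l(J)<x$, station $l$ spends a time between $v/2$ and $v$ on fresh services, since $x=o(v)$.
  Hence $\xi_l(J)\ge\inf_{[v/2,v]}\hat N_l-\mu_lx$. This infimum exceeds any given multiple of $x$
  with a probability bounded away from zero, and for a large multiple this contradicts $Y_l(J)<x$.

  Suppose finally that $k\in V_l$. Then $v\bar F_k(x)\ge1/(2d)$, so $k\in H$. Let $\pi'_{kl}>0$ be
  the coefficient obtained when $\cU$ is replaced by $\cU\setminus\{k\}$. For $I=(t,t']\subset J$,
  apply~(\ref{eq:identity}) with $\cU$ on $(s,t]$ and with $\cU\setminus\{k\}$ on $I$. This gives
  \begin{align*}
    Y_l(J)\ge-\pi'_{kl}\bar D_k(I)-(2m_0+1)x \; .
  \end{align*}
  Fix a large $m$. With a probability bounded away from zero, one of the first $\nu_k^Sv/8$ fresh
  services at $k$ is longer than $mx$. If it starts by time $s+v/2$, we take for $I$ its first $mx$
  units of time. Otherwise we take $I=(s,s+v/2]$. In both cases $\bar D_k(I)\le-\nu_k^Smx$, and
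  $Y_l(J)\ge x$ if $m$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:scaling}]
  Lemma~\ref{lem:product} gives $\pr(\cA_u)\le Cg_S(u)$. Take $z$ as in Lemma~\ref{lem:scenario}.
  By~(\ref{eq:homogeneity}) we may assume that its stops are longer than 1 and that
  $q_j^z(0)>4\mu_j$ for $j\in\cO$. Let $M$ be such that the stops lie in $(-M,0)$. Applying
  (\ref{eq:open}) and Lemma~\ref{lem:fluid} to a small neighborhood of $z$, we obtain
  $\pr(\cA_u)\ge cg_S(u)$. We write $\pr_u=\pr(\cdot\mid\cA_u)$.

  \emph{Upper bound.} Let $u'=M'u$ with $M'>(M+2)/\delta$. The services in the definition of $\cA_u$
  are too short to make a station $u'$-blocked. So Lemma~\ref{lem:product} shows that
  $\pr_u(\Sigma(\tau,u')=\emptyset)\to1$. By Lemma~\ref{lem:stable}(i), applied to the set of all
  stations, $\pr_u(Q_l(\tau)+T_l(\tau)<u')\to1$. This is enough for $l\in\cO$. For $l\in\cC$, note
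  that $\cA_u$ implies $\Sigma(\tau,u')\supset S$ if $\delta$ is replaced by $1/M'$. We
  apply~(\ref{eq:condupper}) with $u'$ and $x=mb_l(u)$. Since $\bar F_k\le w_l^S$ for $k\in H_l$, we
  get $\limsup_u\pr_u(Q_l(\tau)>mb_l(u))\le Cm^{-1/\kappa_l}$ for large $m$.

  \emph{Lower bound.} By the law of large numbers, with $\pr_u$-probability tending to one, the
  stations of $\cO$ are never idle in $(0,3u]$ and satisfy $Q_j(\tau)\ge\mu_ju$. It remains to treat
  the critical stations. The services in progress at $\tau$ started after time 0, so the residual
  times at $\tau$ are tight under $\pr_u$, by Lemma~\ref{lem:product}. For $l\in\cC$, put
  \begin{align*}
    Z_l(v)=\sup_{I\subset(\tau,\tau+v]}\Big\{\sum_j|\eta_j(I)|+\sum_{k\in\partial_l}|\xi_k(I)|\Big\}
    +\sup_{\tau\le t\le\tau+v}\sum_{k\in V_l}Q_k(t) \; .
  \end{align*}
  We bound the first term by~(\ref{eq:renewal}) and the limit theorems which follow it. We bound the
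  second by Lemma~\ref{lem:stable}(ii) and~(\ref{eq:onemore}), with $y$ a large multiple of
  $b_l(v)$. This gives
  \begin{align}
    \label{eq:tight}
    \lim_{m\to\infty}\ \sup_{0<\rho\le1}\ \limsup_{u\to\infty}\pr_u(Z_l(\rho u)>mb_l(\rho u))=0 \; .
  \end{align}

  Splitting the values of $u$ into finitely many classes, we may assume that the numbers $b_l(u)$,
  $l\in\cC$, are always in the same order. We list the critical stations by decreasing $b_l(u)$, and
  write $k\prec l$ if $k$ comes before $l$. If $k\succeq l$ and $\rho$ is fixed, regular variation
  gives $b_k(\rho u)\le2b_l(\rho u)$ for large $u$. We prove by induction along this list that
  \begin{align}
    \label{eq:induction}
    \lim_{\rho\to0}\limsup_{u\to\infty}
    \pr_u\Big(\inf_{\tau\le t\le\tau+\rho u}Q_l(t)\le b_l(\rho u)\Big)=0 \; .
  \end{align}
  Since $b_l(\rho u)\sim\rho^{\kappa_l}b_l(u)$, this will finish the proof.

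  Assume~(\ref{eq:induction}) for all $k\prec l$. Let $v=\rho u$ and $J=(\tau,\tau+v]$. Suppose that
  no station of $\cO$ and no $k\prec l$ is idle in $J$. If a station $k\succeq l$ is empty at a time
  $t\in J$, then~(\ref{eq:identity}) gives
  \begin{align*}
    Y_k(\tau,t]\le Z_k(v)+\sum_{j\succeq l}\pi_{jk}Y_j(J) \; .
  \end{align*}
  Since $Y_k$ increases only at such times, the same bound holds for $Y_k(J)$. The spectral radius of
  $(\pi_{jk})$ is less than one, so we can solve these inequalities. Using~(\ref{eq:identity}) once
  more, we obtain
  \begin{align*}
    \sum_{k\succeq l}Y_k(J)\le K\sum_{k\succeq l}Z_k(v) \; , \qquad
    \inf_{\tau\le t\le\tau+v}Q_l(t)\ge\tilde Q_l(\tau)-K\sum_{k\succeq l}Z_k(v) \; .
  \end{align*}
  The stations with larger scales have disappeared from these bounds. Fix $\zeta>0$.
  By~(\ref{eq:tight}) and the induction hypothesis, there exist $m$ and $\rho_0\le\zeta$ such that,
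  for each $\rho\le\rho_0$ and all large $u$, with $\pr_u$-probability at least $1-\zeta$,
  \begin{align}
    \label{eq:twobounds}
    Y_l(J)\le mb_l(\rho u) \qquad \text{and} \qquad
    \inf_{\tau\le t\le\tau+\rho u}Q_l(t)\ge\tilde Q_l(\tau)-mb_l(\rho u) \; .
  \end{align}

  Cut $(\tau,\tau+\rho_0u]$ into $n$ intervals of length $v'=\rho_0u/n$. When the first bound
  in~(\ref{eq:twobounds}) holds for $\rho_0$, the number of these intervals on which
  $Y_l\ge b_l(v')$ is at most $mb_l(nv')/b_l(v')$, and this ratio tends to $mn^{\kappa_l}$. The law
  of the left endpoint of each interval is within $\rho_0$ of the law of $\tau$ in total variation.
  Averaging over the intervals, we get
  \begin{align*}
    \limsup_{u\to\infty}\pr_u(Y_l(\tau,\tau+v']\ge b_l(v'))\le2\zeta+mn^{\kappa_l-1} \; .
  \end{align*}
  Since $\kappa_l<1$, we can fix $n$ so that this is at most $3\zeta$. Lemma~\ref{lem:idle} then
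  yields
  \begin{align*}
    \limsup_{u\to\infty}\pr_u(\tilde Q_l(\tau)\le b_l(v'))\le3\zeta/p \; .
  \end{align*}
  If $\rho$ is small, then $(m+1)b_l(\rho u)\le b_l(v')$ for large $u$. By the second bound
  in~(\ref{eq:twobounds}), the upper limit in~(\ref{eq:induction}) is then at most $\zeta+3\zeta/p$.
  As $p$ does not depend on $\zeta$, this proves~(\ref{eq:induction}).
\end{proof}

\section{Proof of Theorem~\ref{theo:tail}}
\label{sec:prooftail}

\begin{proof}[Proof of the lower bound in~(\ref{eq:order})]
  Let $i\notin\cU(S)$. By Theorem~\ref{theo:scaling}, there exists $m$ such that
  $\pr_u(Q_i(\tau)\ge b_i^S(u)/m)\ge1/2$ for large $u$. Take $u=1/w_i^S(2mx)$, so that
  $b_i^S(u)\sim2mx$. By stationarity and regular variation,
  \begin{align*}
    \pr(Q_i>x)=\pr(Q_i(\tau)>x)\ge\pr(\cA_u)/2\ge c\,g_S(1/w_i^S(x)) \; .
  \end{align*}
  There are finitely many sets $S$, so the lower bound follows.
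\end{proof}

\begin{proof}[Proof of the upper bound in~(\ref{eq:order})]
  Take $\epsilon$ such that $K\epsilon<1/2$ in Lemma~\ref{lem:stable}. By~(\ref{eq:good}), we may work
  on $G(0,x)$, which implies $G(0,u)$ for all $u\in\{x,2x,4x,\dots\}$. For such $u$,
  Lemma~\ref{lem:stable}(i) with $S=\Sigma(0,u)$ shows that
  \begin{align*}
    i\in\cU(\Sigma(0,u)) \quad\Longrightarrow\quad Q_i(0)+T_i(0)<u/2 \; .
  \end{align*}
  If $i\in\cU(H)$, we conclude that $\pr(Q_i>x)=O(x^{-L})$ for every $L$. This proves the first
  statement of the theorem.

  In general, $Q_i(0)>x$ implies $i\notin\cU(\Sigma(0,x))$. Almost surely, $\Sigma(0,u)$ is empty for
  large $u$. Let $u$ be the largest scale in $\{x,2x,\dots\}$ with $i\notin\cU(\Sigma(0,u))$, and let
  $S=\Sigma(0,u)$. The implication above, at the scale $2u$, gives $T_i(0)<u$.
  By~(\ref{eq:blocked}), the cases where $u\ge1/w_i^S(x)$ have total probability at most $Ch_i(x)$.
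  They include all cases where $i\in\cO(S)$.

  We are left with $i\in\cC(S)$ and $x\le u<u_*=1/w_i^S(x)$. These are the small values of the
  conditioning variable. We sum~(\ref{eq:condupper}) over the $O(\log x)$ dyadic scales in this
  range. By Potter's bounds, for large $L$ the result is at most
  \begin{align}
    \label{eq:sum}
    Cg_S(u_*)+C\sum_{k\in H_i}\bar F_k(x)\int_x^{2u_*}g_S(u)\,\rmd u+Cx^{3-L} \; .
  \end{align}
  Only the middle term needs attention. Recall that $\bar F_k(x)\le1/u_*$ for $k\in H_i$. By
  Karamata's theorem, this term is $O(g_S(u_*))$ if $\theta(S)<1$, and it is at most $g_S(u_*)$ times
  a slowly varying function if $\theta(S)=1$. If $\theta(S)>1$, it is at most
  $C\sum_{k\in H_i}g_{S\cup\{k\}}(x)$.

  It remains to check that $i\in\cO(S\cup\{k\})$ for $k\in H_i$. This is clear for $k=i$. If
  $k\in V_i$, adding $k$ to $S$ decreases no output rate and strictly increases that of $k$. The
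  strict increase propagates along a path from $k$ to $i$ through $\cU(S)$, so that
  $\lambda_i^{S\cup\{k\}}>\lambda_i^S=\mu_i$. Hence $g_{S\cup\{k\}}\le h_i$, and~(\ref{eq:order}) is
  pro. The statement on moments follows, since $h_i$ is regularly varying with index $-\beta_i$.
\end{proof}

\begin{proof}[Proof of~(\ref{eq:exact})]
  Let $\mathcal M$ be the family of minimizing sets, so that $h_i\sim\sum_{S\in\mathcal M}g_S$. We
  first show that, for every $\zeta>0$, there are compact sets $\cK_S\subset\cZ_S$ such that
  \begin{align}
    \label{eq:localize}
    \pr(Q_i>x,\ \Pi_{S,x}(\cK_S)=0\text{ for all }S\in\mathcal M)\le\zeta h_i(x)
  \end{align}
  for large $x$. Under the assumption of (ii), the terms $g_S(u_*)$ of the previous proof are
  $o(h_i(x))$, even after multiplication by a slowly varying function. So, up to a probability
  $o(h_i(x))$, that proof and Lemma~\ref{lem:upper} cover $\{Q_i>x\}$ by events of two kinds:
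  \begin{itemize}
  \item $\{\Sigma(0,x)\supset S'\}$, where $i\in\cO(S')$;
  \item $\{\Sigma(0,u)\supset S\}\cap E_k([-u,0],x)$, where $u\in\{x,2x,\dots\}$, $\theta(S)>1$ and
    $i\in\cO(S')$ for $S'=S\cup\{k\}$.
  \end{itemize}
  Expand these events according to the dyadic scale at which each station is blocked. By
  Lemma~\ref{lem:product} and Potter's bounds, the resulting probabilities are bounded by
  $g_{S'}(x)$ times the terms of a convergent series which does not depend on $x$. The sets
  $S'\notin\mathcal M$ are thus negligible. For the others, we may keep finitely many terms, at a
  cost $\zeta h_i(x)/3$.

  In the terms which are kept, each station of $S'$ has a service longer than $\delta x$ which meets
  $[-Mx,0]$, for a fixed $M$. By Lemma~\ref{lem:product}, it costs at most $\zeta h_i(x)/3$ to
  require that these services be shorter than $M'x$, for large $M'$. This
  proves~(\ref{eq:localize}).

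  By~(\ref{eq:localize}), Lemmas~\ref{lem:fluid} and~\ref{lem:intensity},
  and~(\ref{eq:homogeneity}),
  \begin{align*}
    \pr(Q_i>x)\le\sum_{S\in\mathcal M}\{(1-2\zeta)^{-\beta_i}c_S+o(1)\}g_S(x)+\zeta h_i(x) \; .
  \end{align*}
  Conversely, let $B_S$ be an open set whose closure is a compact subset of $\{z:q_i^z(0)>1\}$. Two of
  the events $\{\Pi_{S,x}(B_S)\ge1\}$, for distinct $S,S'\in\mathcal M$, occur together with
  probability $O(g_{S\cup S'}(x))=o(h_i(x))$. Hence Lemma~\ref{lem:fluid} and~(\ref{eq:open}) give
  \begin{align}
    \label{eq:exactlower}
    \pr(Q_i>x)\ge\sum_{S\in\mathcal M}m_S(B_S)g_S(x)-o(h_i(x)) \; .
  \end{align}
  Letting $\zeta\to0$ and $B_S\uparrow\{q_i^z(0)>1\}$, we obtain~(\ref{eq:exact}), provided that
  $0<c_S<\infty$.

  Positivity follows from Lemma~\ref{lem:scenario} and~(\ref{eq:homogeneity}). For finiteness, note
  that $c_S$ and $\mathcal M$ depend only on $a$, $\mu$, $P$ and the indices $\alpha_j$. Consider a
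  network with the same parameters, Poisson sources and Pareto service times on $H$. It has a
  stationary version by \cite{Dai}. In this network all the functions $g_S$, $S\in\mathcal M$, are of
  order $x^{-\beta_i}$, and the upper bound above gives $\pr(Q_i>x)=O(x^{-\beta_i})$. So
  (\ref{eq:exactlower}) bounds $m_S(B_S)$ independently of $B_S$.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}
We have expressed the tail index of every queue of a generalized Jackson network in terms of the
traffic equations~(\ref{eq:traffic}) and of conditional scaling exponents. Some finer questions are
not settled here.

\paragraph{Constants in the critical case.}
When a set with $i\in\cC(S)$ attains the minimum in~(\ref{eq:beta}), we have two-sided bounds but no
exact equivalent. One would need to replace the tightness in Theorem~\ref{theo:scaling} by joint
convergence in distribution. For finite variances, \cite{CM} suggests that the limit is built from
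reflected Brownian motions.

\paragraph{The boundary case.}
If $\theta(S)=1$ for a set with $i\in\cC(S)$, the two sides of~(\ref{eq:order}) may differ by a slowly
varying factor. We expect that the middle term of~(\ref{eq:sum}) then gives the correct order, with
contributions from all scales between $x$ and $u_*$. We have not proved the matching lower bound.

\paragraph{Several classes of customers.}
Lemma~\ref{lem:stable} uses the fact that the output of each station is worst for its neighbors when
it works at full speed. This is why one long service per station is enough. In a multiclass network
this monotonicity fails, and repeated long services at the same station may matter.

\end{document}
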